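\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exit times and transition probabilities on graphs under the elliptic Harnack inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nearest neighbour random walks satisfying the elliptic Harnack inequality. We bound the probability of an early exit from a ball from above and below, and the bounds match up to constant factors in the radius, the time and the exponent. Nothing is assumed about the volume or the mean exit time, and the walk need not be reversible. For reversible walks we also remove the polynomial loss from Telcs' off-diagonal lower bound for the transition probability.
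\end{abstract}

\section{Introduction}

Let $T_{x,R}$ be the time at which a random walk started at $x$ leaves the ball $B(x,R)$. On many fractal graphs its mean $E(x,R)$ is of order $R^\beta$, and the probability of leaving within $n$ steps behaves like
\[
\exp\Big(-c\,(R^\beta/n)^{1/(\beta-1)}\Big).
\]
Estimates of this kind go back to Barlow and Perkins \cite{BP}. They are a basic ingredient of sub-Gaussian heat kernel bounds (cf.\ \cite{GT1}).

Telcs \cite{T} derived the lower estimate from the elliptic Harnack inequality $(H)$. For reversible walks his main result has the form
\begin{equation}\label{T1}
\PP_x(T_{x,R}\le n)\ge c\exp(-C\nu).
\end{equation}
Under an additional condition $(\overline E)$ on mean exit times he also obtained
\begin{equation}\label{T2}
p_n(x,y)+p_{n+1}(x,y)\ge \frac{c}{V(x,e(x,n))\,r^D}\exp(-Cl),\qquad r=\frac{d(x,y)}{3l}.
\end{equation}
Here $V$ is the volume, $e(x,\cdot)$ is the inverse of $E(x,\cdot)$, and $D$ is a constant. The exponents $\nu$ and $l$ count equal balls along a geodesic, with a radius dictated by its slowest point. The upper counterpart of \eqref{T1} in \cite{T} requires $(\overline E)$, and its exponent is dictated by the fastest point of $B(x,R)$. Thus the two bounds are governed by different quantities.

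Matching exponents for the heat kernel were later obtained by counting optimal chains: see Grigor'yan and Telcs \cite{GT2}, Murugan \cite{M}, and, for time scales depending on the position, Chang \cite{Ch}. These works assume symmetry, volume doubling and a doubling time scale. Neither doubling property follows from $(H)$ (cf.\ \cite{BM} and Section \ref{sex}).

We show that $(H)$ alone determines the lower tail of the exit time. Give each ball a duration, namely a fixed high quantile of its exit time. Let $L$ be the smallest number of balls in a chain which leads from $x$ to distance $2R$ and has total duration at most $n/8$. The chain may bend and its radii may vary. We prove, for reversible and non-reversible walks alike, that
\begin{equation}\label{I1}
\PP_x(T_{x,R}\le n)\ge ce^{-CL},\qquad \PP_x(T_{x,4R}\le cn)\le Ce^{-cL}.
\end{equation}
Since $L\le5\nu$, the first inequality contains \eqref{T1}. The second shows that $L$ is the correct exponent, up to constant factors in $R$ and $n$.

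For reversible walks we prove \eqref{T2} with $D=0$, and with a chain exponent of the same kind in place of $l$. The condition $(\overline E)$ can be dropped if $e(x,n)$ is defined through the median of the exit time instead of the mean. An example shows that with the mean it cannot be dropped. We do not give a matching upper bound for the transition probability.

Counting balls of a critical radius which depends on the position is familiar from Agmon type estimates, as in Shen \cite{S}. The difficulty here is that a ball which is left quickly may contain very slow traps. For the upper estimate we use an entropy argument to find a path which meets few slow balls, all scales being counted together. Planar duality then turns this path into a chain. The factor $r^{-D}$ is removed by an inequality valid for every reversible walk (Proposition \ref{pstop}).

Section \ref{sdef} contains the definitions. We prove \eqref{I1} in Section \ref{sexit} and the heat kernel bound in Section \ref{shk}. The example is in Section \ref{sex}.

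\section{Basic definitions}\label{sdef}

Let $\Gamma$ be an infinite connected graph without loops or multiple edges. Write $d$ for the graph distance and $B(x,r)=\{y:d(x,y)<r\}$. A \emph{random walk} is a Markov chain $X$ on $\Gamma$ such that $P(x,y)=0$ unless $x\sim y$. We always assume
\begin{equation}
P(x,y)\ge p_0>0\quad\text{for all }x\sim y.\tag{$p_0$}
\end{equation}
In particular the degrees are bounded. Put $T_A=\min\{n\ge0:X_n\notin A\}$, $T_{x,r}=T_{B(x,r)}$ and $\tau_{x,r}=\min\{n\ge0:X_n\in B(x,r)\}$. Let $\omega_{x,r}$ be the law of $X_{T_{x,r}}$ under $\PP_x$, and let
\[
E(x,r)=\EE_xT_{x,r},\qquad e(x,n)=\min\{r\in\mathbb N:E(x,r)\ge n\}.
\]
Condition $(\overline E)$ says that $\max_y\EE_yT_{x,r}\le C_E\,E(x,r)$ for all $x$ and $r$.

\begin{definition}
The \emph{elliptic Harnack inequality} $(H)$ holds if
\[
\max_{B(x,r)}u\le C_H\min_{B(x,r)}u
\]
for all $x\in\Gamma$, $r>0$ and all $u\ge0$ with $Pu=u$ on $B(x,2r)$.
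\end{definition}

We use the following standard consequence. Let $s\ge1$, and let $\gamma$ be a path of length at most $Ks$ from $y$ to $y'$. If $u\ge0$ is harmonic on $\{z:d(z,\gamma)<s\}$, then
\begin{equation}\label{hc}
u(y')\le C(K)\,u(y).
\end{equation}
For $s>2$ this follows by iterating $(H)$, and for $s\le2$ it follows from $(p_0)$.

Fix $\eps\in(0,\eps_0]$, where $\eps_0$ depends only on $p_0,C_H$ and is specified in \eqref{eps}. The constants $c,C$ may change from line to line. Unless stated otherwise they depend only on $p_0$, $C_H$ and $\eps$.

\begin{definition}
For $x\in\Gamma$ and $r\ge1$ let
\[
\theta(x,r)=\min\{t\in\mathbb N:\PP_x(T_{x,9r}>t)\le\eps\}.
\]
A \emph{chain} from $x_1$ to $x_l$ is a sequence $(x_i,r_i)_{i=1}^l$ with $r_i\ge1$ and
\[
d(x_i,x_{i+1})\le r_i\le2r_{i+1}\qquad(1\le i<l).
\]
Its \emph{length} is $l$ and its \emph{duration} is $\sum_i\theta(x_i,r_i)$.
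\end{definition}

Note that the radius may increase by any factor in one step.

\begin{definition}
Let $\ell(x,y,n)$ be the minimum of $d(x,y)$ and of the lengths of all chains from $x$ to $y$ with duration at most $n/8$. For $R\in\mathbb N$ put
\[
L(x,R,n)=\min\{\ell(x,y,n):d(x,y)\ge2R\}.
\]
\end{definition}

\begin{remark}\label{rcomp}
In \cite{T}, $l_9(x,y,n,R)$ is the least $l$ such that $QE(z,9R/l)\le n/l$ for every $z$ on a geodesic between $x$ and $y$. If there is none, it is $R$. Here $Q$ is a large constant, and we take $Q\ge40/\eps$. The exponents in \eqref{T1} and \eqref{T2} are
\[
\nu=\min_{d(x,y)=2R}l_9(x,y,n,R),\qquad l=l_9(x,y,n/2,d(x,y)).
\]
If $d(x,y)\le2R$ and $l=l_9(x,y,n,R)$, then $\ell(x,y,n)\le5l$. This is clear if $l\ge R$. Otherwise place balls of radius $R/l$ along a geodesic, at spacing $\lfloor R/l\rfloor$. At most $4l+1$ are needed. Markov's inequality gives $\theta(z,r)\le E(z,9r)/\eps$, so their duration is at most $5n/(Q\eps)\le n/8$. In particular $L\le5\nu$.
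\end{remark}

\section{Distribution of the exit time}\label{sexit}

Reversibility is not assumed in this section.

\begin{theorem}\label{texit}
Assume $(p_0)$ and $(H)$. There are $c,C>0$ such that for all $x\in\Gamma$ and all integers $n\ge R\ge1$,
\begin{align}
\PP_x(T_{x,R}\le n)&\ge c\exp\big(-CL(x,R,n)\big),\label{lower}\\
\PP_x(T_{x,4R}\le cn)&\le C\exp\big(-cL(x,R,n)\big).\label{upper}
\end{align}
\end{theorem}

The hypotheses of the theorem are in force throughout the section. For reversible walks the first lemma is known (cf.\ \cite{B,T} for (a) and \cite{BM} for (b)). We need a proof which does not use the symmetry of the Green function.

\begin{lemma}\label{lhit}
For every $K\ge1$ there are $c_K,C_K>0$, depending only on $K,p_0,C_H$, such that for all $x\in\Gamma$ and $r>0$:

{\rm(a)} $\PP_w(\tau_{x,r}<T_{x,2Kr})\ge c_K$ for all $w\in B(x,Kr)$;

{\rm(b)} $B(x,Kr)$ can be covered by at most $C_K$ balls of radius $r$.
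\end{lemma}

\begin{proof}
For $s\in\mathbb N$ and a geodesic $\gamma=(\gamma_0,\dots,\gamma_{10s})$ put
\[
U_\gamma=\{y:d(y,\gamma)<s\},\qquad a(\gamma)=\PP_{\gamma_0}(\tau_{\gamma_{10s},s}<T_{U_\gamma}).
\]
We first show that $a(\gamma)\ge c$. Fix $s_0$, and let $a_*$ be the infimum of $a(\gamma)$ over all such geodesics with $s\le s_0$. Since $a(\gamma)\ge p_0^{10s}$, we have $a_*>0$.

Suppose $40\le s\le s_0$, and put $s'=\lfloor s/40\rfloor$. Let $\gamma'$ consist of the last $10s'$ steps of $\gamma$, and let $v_0,v_1,v_2$ be its first, middle and last vertex. For $i=1,2$ define
\[
\phi_i(y)=\PP_y(\tau_{v_i,2s'}<T_{U_\gamma}).
\]
As $B(v_i,2s')\subset B(\gamma_{10s},s)$, we have $\phi_i(\gamma_0)\le a(\gamma)$. Given $y\in B(v_{i-1},2s')$, follow $\gamma$ from $\gamma_0$ to $v_{i-1}$ and then a geodesic to $y$. The $s'$-neighbourhood of this path lies in $U_\gamma\setminus B(v_i,2s')$, where $\phi_i$ is harmonic. Hence $\phi_i(y)\le Ca(\gamma)$ by \eqref{hc}.

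A path in $U_{\gamma'}$ from $v_0$ to $B(v_2,s')$ contains a point at distance $5s'$ from $v_0$. This point belongs to $B(v_1,2s')$. Since $U_{\gamma'}\subset U_\gamma$, the strong Markov property gives
\[
a_*\le a(\gamma')\le\phi_1(v_0)\max_{B(v_1,2s')}\phi_2\le C^2a(\gamma)^2.
\]
Therefore $a_*\ge\min(p_0^{400},\sqrt{a_*}/C)$. This yields $a_*\ge\min(p_0^{400},C^{-2})$, whatever $s_0$ is.

(a) For $r<10$ use $(p_0)$. Otherwise let $s=\lfloor r/10\rfloor$. If $d(w,x)\ge r$, apply the above to the first $10s$ steps of a geodesic from $w$ to $x$. With probability at least $c$ the walk gets closer to $x$ by $9s$ without leaving $B(x,d(w,x)+s)$. At most $4K$ repetitions bring it into $B(x,r)$.

(b) Since the degrees are bounded, we may assume $r\ge21$. Put $s=\lfloor r/21\rfloor$, and let $Y\subset B(x,Kr)$ be a maximal set with mutual distances at least $r$. It is enough to bound the size of each of the at most $42K+1$ nonempty sets
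\[
Y_j=\{v\in Y:js\le d(x,v)<(j+1)s\}.
\]
For $j\le1$ there is at most one point. Let $j\ge2$ and $v\in Y_j$. Apply (a), with $K=2$, to balls of radius $s$ spaced at most $s$ apart along a geodesic from $x$ to $v$. With probability at least $c(K)$ the walk from $x$ reaches $B(v,s)$ while staying within $4s$ of the geodesic. It then leaves $B(x,(j-1)s)$ at a point within $10s<r/2$ of $v$. These events are disjoint for different $v\in Y_j$, so $|Y_j|\le1/c(K)$.
\end{proof}

We now set
\begin{equation}\label{eps}
\alpha=c_8/C_H,\qquad\eps_0=(\alpha/10)^2.
\end{equation}
The quantity $\theta$ only concerns the walk started at the centre of a ball. So we keep the law of the walk close to a harmonic measure as it moves along a chain.

\begin{lemma}\label{lchain}
Let $(x_i,r_i)_{i=1}^l$ be a chain of duration $t$. There are a stopping time $\sigma\le\infty$ and a measure $\omega'\le\omega_{x_l,2r_l}$ of mass at least $1-3\eps/\alpha$ such that
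\[
\PP_{x_1}(\sigma<\infty,\ X_\sigma=z)\ge(\alpha/2)^{l-1}\omega'(z)\qquad(z\in\Gamma).
\]
If $\sigma<\infty$, then $\sigma\le2t$ and the walk has visited $B(x_l,r_l)$ by time $\sigma$.
\end{lemma}

\begin{proof}
Write $\theta_i=\theta(x_i,r_i)$. By the strong Markov property,
\begin{equation}\label{fast}
\PP_{\omega_{x_i,s}}(T_{x_i,9r_i}>\theta_i)\le\eps\qquad(0<s\le9r_i).
\end{equation}
We construct $\sigma_i$ and $\omega_i'$ for the first $i$ balls by induction. Let $\sigma_1=T_{x_1,2r_1}$ if this is at most $\theta_1$, and $\sigma_1=\infty$ otherwise. Let $\omega_1'$ be the law of $X_{\sigma_1}$ on $\{\sigma_1<\infty\}$.

After $\sigma_i$ we require the walk to do the following, in this order:
\begin{enumerate}
\item[(i)] hit $B(x_{i+1},r_i/2)$ before leaving $B(x_i,9r_i)$;
\item[(ii)] leave $B(x_{i+1},r_i)$, with (i) and (ii) together taking at most $\theta_i$ steps;
\item[(iii)] leave $B(x_{i+1},2r_{i+1})$ within $\theta_{i+1}$ further steps.
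\end{enumerate}
Let $\sigma_{i+1}$ be the time of completion, or $\infty$ in case of failure.

Start the walk from $\omega_i'$. This measure has mass at least $1/2$ and is supported in $B(x_{i+1},4r_i)$. Ignore the time limit for a moment. By Lemma \ref{lhit}(a), (i) has probability at least $c_8$ from each starting point. By $(H)$, the measure obtained after (ii) is then at least $\frac\alpha2\omega_{x_{i+1},r_i}$.

Steps (i) and (ii) take place inside $B(x_i,9r_i)$, so by \eqref{fast} the time limit removes mass at most $\eps$. What remains dominates $\frac\alpha2\omega''$, where $\omega''\le\omega_{x_{i+1},r_i}$ has mass at least $1-2\eps/\alpha$. Without its time limit, (iii) carries $\omega_{x_{i+1},r_i}$ to $\omega_{x_{i+1},2r_{i+1}}$. By \eqref{fast} that limit removes mass at most $\eps$ from the image of $\omega''$. The result is the required $\omega_{i+1}'$.
\end{proof}

We turn to the upper estimate. By $(p_0)$ there is a constant $t_0$ with $\theta(z,7)\le t_0$ for all $z$. In the next two statements we fix $x\in\Gamma$ and integers $R\ge2^{10}$, $t\ge t_0$. We put
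\[
T=T_{x,4R},\qquad u(z)=\EE_ze^{-T/t},\qquad I=1+\log\frac1{u(x)},
\]
and define $k^*\ge1$ by $2^{k^*+9}\le R<2^{k^*+10}$. A pair $(z,k)$ is called \emph{slow} if
\[
\theta(w,7\cdot2^k)>t\quad\text{for every }w\in B(z,2^k).
\]
No pair $(z,0)$ is slow.

\begin{lemma}\label{lpath}
There are a path $x=\gamma_0,\dots,\gamma_M$, ending when it first reaches distance $3R$ from $x$, and integers $N_0,\dots,N_{k^*}\ge0$ with $\sum_kN_k\le CI$, such that for each $k$ the set $\{\gamma_m:(\gamma_m,k)\text{ is slow}\}$ is covered by $N_k$ balls of radius $2^{k+9}$.
\end{lemma}

\begin{proof}
Consider the Doob transform
\[
\widehat P(z,z')=e^{-1/t}P(z,z')\frac{u(z')}{u(z)},\qquad z\in B(x,4R).
\]
This is a Markov chain, run until $T$, and $T$ has finite mean under it. Define
\[
\psi(z)=\sum_{z'\sim z}\widehat P(z,z')\log\frac{\widehat P(z,z')}{P(z,z')},\qquad
S_m=\sum_{i<m}\Big(\psi(X_i)+\frac1t\Big).
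\]
Then $0\le\psi\le\log(1/p_0)$. The process $\log u(X_m)-S_m$ is a $\widehat\PP$-martingale up to $T$, and $u(X_T)=1$. Hence
\begin{equation}\label{clock}
\widehat\EE_xS_T=\log\frac1{u(x)}\le I.
\end{equation}

\emph{Step 1.} For every $\eps'>0$ there is $\eta=\eta(\eps',p_0)\in(0,1)$ such that every stopping time $\sigma\le T$ satisfies
\begin{equation}\label{chance}
\PP_y(\sigma>t)\ge\eps'\quad\Longrightarrow\quad\widehat\PP_y(S_\sigma\ge\eta)\ge\eta.
\end{equation}
Indeed, let $G=\{S_\sigma<\eta\}$ and $q=1-\widehat\PP_y(G)$. Let $\sigma'$ be the minimum of $\sigma$ and the first $m$ with $S_m\ge\eta$. The relative entropy of $\widehat\PP_y$ with respect to $\PP_y$ on $\mathcal F_{\sigma'}$ equals
\[
\widehat\EE_y\sum_{i<\sigma'}\psi(X_i)\le\widehat\EE_yS_{\sigma'}\le\eta+Cq.
\]
The event $G$ belongs to $\mathcal F_{\sigma'}$ and implies $\sigma<t$. So $\PP_y(G)\le1-\eps'$, and Pinsker's inequality gives $\eps'-q\le\sqrt{\eta+Cq}$. If $\eta$ is small, this excludes $q<\eta$.

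We take $\eps'=c_{256}\,\eps$ and the corresponding $\eta$.

\emph{Step 2.} Define \emph{marks} by $m_0=0$ and $m_{j+1}=\min\{m:S_m-S_{m_j}\ge\eta\}$, up to time $T$. Any interval $(a,b]$ with $S_b-S_a\ge\eta$ contains a mark. The part of the trajectory between two consecutive marks is called a \emph{segment}. There are at most $S_T/\eta$ segments.

Fix $k\le k^*$. A \emph{trial of level $k$} starts at the first time $a\le T_{x,3R}$ at which $(X_a,k)$ is slow. Put $z=X_a$, and let $b_1<b_2<b_3$ be the subsequent exit times from
\[
B(z,2^{k+6}),\qquad B(z,2^{k+7}),\qquad B(z,2^{k+9}).
\]
These balls lie in $B(x,4R)$, so $b_3\le T$. The trial ends at $b_3$. The next one starts at the first time in $[b_3,T_{x,3R}]$ with a slow pair of level $k$, and so on. Let $N_k$ be the number of trials. The covering property in the lemma then holds for every trajectory stopped at $T_{x,3R}$. It remains to prove that $\widehat\EE_x\sum_kN_k\le CI$.

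For the original walk, $b_1-a>t$ has conditional probability at least $\eps$. Also $b_3-b_2>t$ has conditional probability at least $c_{256}\,\eps$, given the past up to $b_2$. To see this, use Lemma \ref{lhit}(a) to return to $B(z,2^k)$, and then the definition of a slow pair. Call the trial \emph{successful} if both $(a,b_1]$ and $(b_2,b_3]$ contain a mark. By \eqref{chance}, each trial is successful with conditional $\widehat\PP$-probability at least $\eta^2$, given the past up to its start.

\emph{Step 3.} A successful trial of level $k$ contains whole segments which cover the time interval $[b_1,b_2]$. Their diameters $\Delta$ are at most $2^{k+10}$ and add up to at least $d(X_{b_1},X_{b_2})\ge2^{k+6}$. Let each of these segments pay $\Delta2^{-k-6}$ to the trial, so that the trial receives at least $1$. A segment belongs to at most one trial of each level. Its total payment is therefore at most
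\[
\sum_{k:\,2^{k+10}\ge\Delta}\Delta2^{-k-6}\le32.
\]
Thus there are at most $32S_T/\eta$ successful trials on all levels together. By \eqref{clock}, $\eta^2\,\widehat\EE_x\sum_kN_k\le32I/\eta$.
\end{proof}

\begin{proposition}\label{pchain}
There is a chain of length at most $C_1I$ from $x$ to a point outside $B(x,2R)$ such that $\theta(x_i,r_i)\le t$ for all $i$. Here $C_1$ depends only on $p_0,C_H,\eps$.
\end{proposition}

\begin{proof}
\emph{Step 1: the scales around $x$.} Put $h_0=0$. Let $h_{j+1}$ be the least $k>h_j$ such that $\theta(w,7\cdot2^k)>t$ for all $w\in B(x,2^{h_j})$. Let $J$ be the largest index with $h_J\le k^*$.

For $j<J$, consider the time between the exits from $B(x,2^{h_j})$ and from $B(x,2^{h_{j+1}+6})$. By Lemma \ref{lhit}(a) it exceeds $t$ with conditional probability at least $c_2\eps$. For $j=0,7,14,\dots$ these time intervals do not overlap, and they end before $T$. Hence $u(x)\le(1-c)^{J/7}$, that is, $J\le CI$.

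\emph{Step 2: a crossing.} Take the path of Lemma \ref{lpath} and the rectangle
\[
\{0,\dots,M\}\times\{0,\dots,k^*\}\subset\mathbb Z^2.
\]
We call $k$ the level of $(m,k)$. Colour $(m,k)$ black if $(\gamma_m,k)$ is slow, or $k=k^*$, or $m=0<k$. Colour all other vertices white. Let $W$ be the set of white vertices with a black nearest neighbour.

The top row is black and the bottom row is white. So every nearest neighbour path from top to bottom meets $W$. By planar duality (cf.\ \cite{K}), $W$ contains a path from the left side to the right side, if diagonal steps are allowed. This crossing starts at $(0,0)$, the only white vertex on the left side.

Partition $W$ into \emph{cells}. A cell consists of vertices $(m,k)$ of one level $k$ whose points $\gamma_m$ lie in one ball of radius $2^k$. If $(m,k)\in W$, then $(m,k)$ is adjacent to a slow pair, or $k=k^*-1$, or it is the vertex $(1,k)$ or $(0,0)$. By Lemmas \ref{lpath} and \ref{lhit}(b), we may therefore arrange that level $k$ has at most
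\begin{equation}\label{cells}
2+C\big(N_{k-1}+N_k+N_{k+1}+\mathbf 1_{\{k=k^*-1\}}\big)
\end{equation}
cells, where undefined $N$'s are zero.

Now erase loops. The first term is $(0,0)$. Given a term, go to the last vertex of the crossing in the same cell, and take the following vertex, if there is one, as the next term. We get terms $(m_i,k_i)$, $1\le i\le p$, in distinct cells, with
\[
|k_{i+1}-k_i|\le1,\qquad d(\gamma_{m_i},\gamma_{m_{i+1}})\le2^{k_i+1}+1,\qquad d(\gamma_{m_p},\gamma_M)\le2^{k_p+1}.
\]
Since the terms are white, there are $w_i\in B(\gamma_{m_i},2^{k_i})$ with $\theta(w_i,7\cdot2^{k_i})\le t$. Any choice of points $w_i$ in these balls satisfies
\begin{equation}\label{link}
w_1=x,\qquad d(w_i,w_{i+1})\le7\cdot2^{k_i},\qquad d(x,w_p)\ge2R.
\end{equation}
So $(w_i,7\cdot2^{k_i})_{i=1}^p$ is a chain with all the required properties except possibly the length.

\emph{Step 3: shortening.} Call a level $k$ \emph{quiet} if $0<k<k^*-1$, $N_{k-1}=N_k=N_{k+1}=0$, and $k$ is none of the $h_j$. At most $CI$ levels are not quiet. By \eqref{cells}, at most $CI$ terms lie on those levels.

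On a quiet level $k$ the only possible vertex of $W$ is $(1,k)$. So this level carries at most one term, which is not the last one. Let $[a,b]$ be a maximal interval of quiet levels. The levels of the terms start at $0$ and change by at most one. Hence the terms with levels in $[a,b]$, if any, form a single block of consecutive terms, with levels $a,a+1,\dots,b'$.

For some $j$ we have $h_j<a\le b'<h_{j+1}$. By the definition of $h_{j+1}$ there is $w\in B(x,2^{h_j})$ with $\theta(w,7\cdot2^{b'})\le t$. This point lies in $B(\gamma_1,2^k)$ for all $k\ge a$, so \eqref{link} remains true if we take $w_i=w$ throughout the block. Since the radius of a chain may jump upwards, we can replace the whole block by the single pair $(w,7\cdot2^{b'})$. There are at most $CI$ such intervals $[a,b]$. The resulting chain has length at most $C_1I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{texit}]
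Write $L=L(x,R,n)$, and note that $1\le L\le2R$.

We prove \eqref{lower}. If $L=2R$, it follows from $\PP_x(T_{x,R}\le n)\ge p_0^R$. Otherwise there is a chain of length $L$ and duration at most $n/8$, from $x$ to some $y$ with $d(x,y)\ge2R$. Let $r$ be its last radius, and apply Lemma \ref{lchain} and \eqref{fast}. With probability at least $(\alpha/2)^{L-1}(\frac12-\eps)$, the walk visits $B(y,r)$ and then leaves $B(y,9r)$, all within $3n/8$ steps. If $r\le R$, then $B(y,r)$ is disjoint from $B(x,R)$. If $r>R$, the walk has visited two points more than $2R$ apart. In both cases $T_{x,R}\le n$.

We prove \eqref{upper}. We may assume $R\ge2^{10}$, since otherwise $L$ is bounded. Put $t=\lfloor n/(8L)\rfloor$. If $t<t_0$, then $n<16t_0R$, and the probability in \eqref{upper} vanishes for small $c$. Let $t\ge t_0$. The chain of Proposition \ref{pchain} has length at least $L$, because a shorter one would have duration at most $Lt\le n/8$, contrary to the definition of $L$. Hence $u(x)\le e^{1-L/C_1}$. Since $t\ge n/(16L)$,
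\[
\PP_x(T_{x,4R}\le cn)\le e^{cn/t}u(x)\le\exp(1+16cL-L/C_1).
\]
This gives \eqref{upper} for small $c$.
\end{proof}

\section{Heat kernel lower bound}\label{shk}

From now on the walk is reversible. Thus $P(x,y)=\mu_{x,y}/\mu(x)$, where the weights $\mu_{x,y}$ are symmetric and $\mu(x)=\sum_y\mu_{x,y}$. We write $V(x,r)=\mu(B(x,r))$ and
\[
p_n(x,y)=\frac{\PP_x(X_n=y)}{\mu(y)},\qquad\widetilde p_n=p_n+p_{n+1}.
\]
The norm of $\ell^2(\mu)$ is denoted by $\|\cdot\|$.

\begin{theorem}\label{thk}
Assume $(p_0)$ and $(H)$. Let $x,y\in\Gamma$ and $n\ge\max(d(x,y),2)$. If $A$ is a finite set with $\PP_x(T_A>3n/4)\ge\sqrt\eps$, then
\[
\widetilde p_n(x,y)\ge\frac c{\mu(A)}\exp\big(-C\ell(y,x,n)\big).
\]
In particular one may take $A=B(x,R)$ whenever $\PP_x(T_{x,R}>n)\ge1/2$.
\end{theorem}

\begin{corollary}\label{chk}
Assume in addition $(\overline E)$, and let $\eps\le(32C_E)^{-2}$. Then for $n\ge\max(d(x,y),2)$,
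\[
\widetilde p_n(x,y)\ge\frac c{V(x,e(x,n))}\exp\big(-C\ell(y,x,n)\big).
\]
In particular \eqref{T2} holds with $D=0$.
\end{corollary}

For very strongly recurrent graphs, \cite{T} avoids the factor $r^{-D}$ by decomposing at the first hit of a point. In general points are too hard to hit. The next proposition replaces the point by a measure. It uses neither $(p_0)$ nor $(H)$. The stopping times in it may depend on the stopping place in any way. We deal with this by comparing with the larger of two time indices, as in the Kolmogorov--Seliverstov--Plessner method for orthogonal series (cf.\ \cite[Ch.\ XIII]{Z}).

\begin{proposition}\label{pstop}
Let $\omega$ be a finitely supported measure, $f=\omega/\mu$, and $\beta,\beta'>0$. Let $\sigma,\sigma'$ be stopping times such that for all $z$,
\[
\PP_x(\sigma\le n/2,\,X_\sigma=z)\ge\beta\omega(z),\qquad
\PP_y(\sigma'\le n/2,\,X_{\sigma'}=z)\ge\beta'\omega(z).
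\]
Then
\[
\widetilde p_n(x,y)\ge\frac{\beta\beta'}{128}\,\big\|P^{\lceil n/2\rceil}f\big\|^2.
\]
\end{proposition}

\begin{proof}
Let $k=\lceil n/2\rceil$. For $z$ in the support of $\omega$ put
\[
\pi(z,a,b)=\omega(z)\,\PP_x(\sigma=a\mid\sigma\le\tfrac n2,X_\sigma=z)\,\PP_y(\sigma'=b\mid\sigma'\le\tfrac n2,X_{\sigma'}=z).
\]
Write $\xi=(z,a,b)$ and $\xi'=(z',a',b')$. Apply the strong Markov property at $\sigma$, then the symmetry of $p$, then the strong Markov property at $\sigma'$. For $m\ge n$ this gives
\[
p_m(x,y)\ge\beta\beta'\sum_{\xi,\xi'}\pi(\xi)\pi(\xi')\,p_{m-a-b'}(z,z').
\]

Split $\pi$ into four parts according to the parities $i,j\in\{0,1\}$ of $a,b$. By the triangle inequality one part has a $z$-marginal $f_0\mu$ with $\|P^kf_0\|\ge\frac14\|P^kf\|$. Keep only this part, call it $\pi$ again, and write the two times as $2a+i$ and $2b+j$. Choose $m\in\{n,n+1\}$ so that $N=(m-i-j)/2$ is an integer. Then $N\le k$, and $a+b'\le N$ on the support of $\pi\times\pi$. With $q_s=p_{2s}$ we have
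\begin{equation}\label{Theta}
\widetilde p_n(x,y)\ge\beta\beta'\Theta,\qquad\Theta=\sum_{\xi,\xi'}\pi(\xi)\pi(\xi')\,q_{N-a-b'}(z,z').
\end{equation}
Let $F=\|P^Nf_0\|^2=\sum\pi(\xi)\pi(\xi')q_N(z,z')$. Since $F\ge\|P^kf\|^2/16$, it suffices to prove $\Theta\ge F/8$.

For any function $\chi\ge0$ the kernel $\min(\chi(\xi),\chi(\xi'))$ is positive semidefinite. Put $g(\xi)=\min(a,b)$, and write $g=g(\xi)$, $g'=g(\xi')$. For $0<\lambda\le1$,
\begin{align*}
\lambda^{N-\min(a+b',\,a'+b)}&=\lambda^{N}\lambda^{-b}\lambda^{-b'}\min(\lambda^{b-a},\lambda^{b'-a'}),\\
\lambda^{N-\min(g,g')}-\lambda^N&=\min(\lambda^{N-g}-\lambda^N,\ \lambda^{N-g'}-\lambda^N).
\end{align*}
So both left sides are positive semidefinite kernels, by continuity also for $\lambda=0$. The spectrum of $P^2$ lies in $[0,1]$. By the spectral theorem and Schur's product theorem, the kernels
\[
\mathcal K(\xi,\xi')=q_{N-\min(a+b',\,a'+b)}(z,z')
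\quad\text{and}\quad
q_{N-\min(g,g')}(z,z')-q_N(z,z')
\]
are positive semidefinite. Here we allow the triples $(z,0,0)$ as well as those in the support of $\pi$.

Let $\pi^\circ$ be the image of $\pi$ under $(z,a,b)\mapsto(z,0,0)$, and regard $\mathcal K$ as a bilinear form. Then $\mathcal K(\pi^\circ,\pi^\circ)=F$. Since all $q_s$ are symmetric and nonnegative,
\begin{align*}
2\mathcal K(\pi,\pi^\circ)&=\sum\pi(\xi)\pi(\xi')\,(q_{N-g}+q_{N-g'})(z,z')\\
&\ge\sum\pi(\xi)\pi(\xi')\,q_{N-\min(g,g')}(z,z')\ge F.
\end{align*}
The Cauchy--Schwarz inequality for $\mathcal K$ now gives $\mathcal K(\pi,\pi)\ge F/4$. Finally
\[
\mathcal K(\xi,\xi')\le q_{N-a-b'}(z,z')+q_{N-a'-b}(z,z'),
\]
so $\mathcal K(\pi,\pi)\le2\Theta$. Hence $\Theta\ge F/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thk}]
Let $\ell=\ell(y,x,n)$ and $k=\lceil n/2\rceil$. As $n\ge2$, we have $k\le3n/4$.

Suppose first that $\ell=d(x,y)$. Choose $m\in\{n,n+1\}$ such that $m-\ell=2j$ is even. Then $j\le k$. By $(p_0)$ and the Cauchy--Schwarz inequality,
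\[
p_m(y,x)\ge p_0^\ell\,p_{2j}(x,x)\ge p_0^\ell\,\frac{\PP_x(X_j\in A)^2}{\mu(A)}\ge\frac{\eps\,p_0^\ell}{\mu(A)}.
\]

Otherwise there is a chain from $y$ to $x$ of length $\ell$ and duration at most $n/8$. Let $(x,r)$ be its last pair, and put $\theta=\theta(x,r)$. Then $1\le\theta\le n/8$, and so $k+\theta\le3n/4$.

Lemma \ref{lchain} stops the walk from $y$, by time $n/4$, in a measure at least $(\alpha/2)^{\ell-1}\omega'$. Stop the walk from $x$ at $T_{x,2r}$, and let $\omega''$ be the law of its position on the event $\{T_{x,2r}\le\theta\}$. Both $\omega'$ and $\omega''$ are bounded by $\omega_{x,2r}$. Their pointwise minimum $\omega$ has mass at least $1-4\eps/\alpha$. Therefore, by \eqref{eps},
\begin{align*}
\omega P^k(A)&\ge\omega_{x,2r}P^k(A)-4\eps/\alpha\\
&\ge\PP_x(T_A>3n/4,\ T_{x,2r}\le\theta)-4\eps/\alpha\ge\sqrt\eps-5\eps/\alpha\ge\sqrt\eps/2.
\end{align*}
For $f=\omega/\mu$ this gives $\|P^kf\|^2\ge\eps/(4\mu(A))$. Proposition \ref{pstop} completes the proof.
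\end{proof}

\begin{proof}[Proof of Corollary \ref{chk}]
Let $T=T_{x,e(x,n)}$, so that $\EE_xT\ge n$. The Markov property and $(\overline E)$ give
\[
\EE_xT^2\le2\,\EE_xT\,\max_z\EE_zT\le2C_E(\EE_xT)^2.
\]
By the Paley--Zygmund inequality, $\PP_x(T>3n/4)\ge1/(32C_E)\ge\sqrt\eps$. Theorem \ref{thk} now applies with $A=B(x,e(x,n))$. The last assertion follows from Remark \ref{rcomp}.
\end{proof}

\section{A graph with traps}\label{sex}

Corollary \ref{chk} is false without $(\overline E)$, even on the diagonal.

\begin{proposition}
There are weights on $\mathbb Z^3$ satisfying $(p_0)$ and $(H)$ for which
\[
\inf_{x\in\mathbb Z^3,\ n\ge2}\ \widetilde p_n(x,x)\,V(x,e(x,n))=0.
\]
\end{proposition}

\begin{proof}
For $k\ge1$ let $a_k=(16^k,0,0)$. Put
\[
w(z)=\max\Big\{1,\ \max_k\Big(\frac{2^k}{1+d(z,a_k)}\Big)^8\Big\},\qquad\mu_{z,z'}=\max(w(z),w(z')).
\]
Clearly $(p_0)$ holds. We check $(H)$ by the annulus argument of \cite{GS}. Bounded radii are covered by $(p_0)$, so let $R$ be large. Apart from a cluster within $R/100$ of the origin, a ball $B(x,2R)$ contains at most three of the points $a_k$. So some sphere about $x$, of radius between $5R/4$ and $7R/4$, has distance at least $cR$ from all $a_k$, with $c\le1/4$. On balls of radius $cR/2$ centred on this sphere the weights vary by a bounded factor. The Harnack inequality for uniformly elliptic weights on $\mathbb Z^3$ \cite{D} applies in these balls. Chaining through a bounded number of them compares all values of a positive harmonic function on the sphere. The maximum principle then gives $(H)$.

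Let $g_U=\sum_np_n^U$ be the Green kernel of the walk killed outside a finite set $U$. Barlow \cite{B} proved that, under $(p_0)$ and $(H)$, $g_U(x,\cdot)$ varies by at most a constant factor on the sphere $\{d(x,\cdot)=r\}$ whenever $U\supset B(x,3r)$. Its values there are consequently comparable to the effective resistance between $\{d(x,\cdot)\le r\}$ and $U^c$. Our weights are at least $1$. By Rayleigh monotonicity, the Green kernel of the whole graph satisfies
\begin{equation}\label{green}
g(x,z)\le\frac C{1+d(x,z)}.
\end{equation}

Let $k$ be large. Put $\delta=2^k$, $R=\delta^2$, $x=a_k+(R,0,0)$ and $K=B(a_k,\delta+1)$. Then $\mu(a_k)\ge\delta^8$ and $\mu(K)\le C\delta^8$. The weights equal $1$ on $B(x,2\delta^3)\setminus K$. Piecewise linear test functions show that $K$ has capacity at most $C\delta$, and that the resistance between $B(x,2R)$ and $B(x,4R)^c$ is at least $c/R$. Hence
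\[
E(x,4R)\ge g_{B(x,4R)}(x,a_k)\,\mu(a_k)\ge c\delta^6.
\]
Choose $n=4N\le E(x,4R)$ with $N$ of order $\delta^6$. Then $e(x,n)\le4R$, so $V(x,e(x,n))\le C\delta^8$.

Let $h=N^{-1}\sum_{j<N}p_{2j}(x,\cdot)$. The graph is bipartite and $p_{2j}(x,x)$ decreases in $j$, so
\[
\widetilde p_n(x,x)=p_{4N}(x,x)\le\|h\|^2.
\]
Moreover $h\mu$ is a probability measure and $h\le g(x,\cdot)/N$. We split $\|h\|^2$ into three parts and use \eqref{green} in each.

On $K$ we have $h\le C\delta^{-8}$. The $h\mu$-mass of $K$ is at most the probability of ever hitting $K$, which is at most $C\delta/R=C/\delta$. On $B(x,\delta^3)\setminus K$ the sum of $h^2\mu$ is at most $CN^{-2}\delta^3$. Outside $B(x,\delta^3)$ we have $h\le C/(N\delta^3)$. Each of the three parts is therefore at most $C\delta^{-9}$, and
\[
\widetilde p_n(x,x)\,V(x,e(x,n))\le C/\delta.
\]
Letting $k\to\infty$ proves the proposition.
\end{proof}

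On this graph neither the volume nor the mean exit time is doubling, as one sees by comparing $B(x,R/2)$ with $B(x,4R)$. Theorems \ref{texit} and \ref{thk} nevertheless apply to it.

\end{document}
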